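\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cX}{\mathcal X}

\title{Exact Discrete-Event Simulation of Polarization-Encoded Quantum Networks with Multi-Pair Interference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a discrete-event algorithm whose detector time tags have exactly the distribution that quantum optics predicts for SPDC sources in a passive fiber network. The model includes polarization mode dispersion and chromatic dispersion to all orders, Raman noise, and interference among any number of pairs. When detections are dilute, we prove that the expected cost is linear in the simulated time, with no time grid, photon-number cutoff, or truncation of correlations. The key step uses background counts to turn the signed multi-photon expansion into a gas of clusters with nonnegative weights. For exponentially decaying correlations, the diluteness condition depends only logarithmically on how small the background is.
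\end{abstract}

\section{Introduction}
Polarization entanglement has been distributed over about 100~km of deployed fiber~\cite{wengerowsky,rahmouni}, and entanglement swapping has been performed in a multiplexed quantum-classical network~\cite{cameron}. The raw output of such experiments is a stream of time tags. Coincidence filters, synchronization routines, and protocols all act on this stream.

Discrete-event simulators such as SeQUeNCe~\cite{sequence} and NetSquid~\cite{netsquid} produce long event streams at low cost. Amlou et al.~\cite{amlou} added optical physics to SeQUeNCe. Each pair from a spontaneous parametric down-conversion (SPDC) source is assigned wavelengths, and each photon receives a Jones transformation and a chromatic delay. Time-tag generation from individual emissions is also used for satellite links~\cite{morin}. Treating pairs independently, however, omits the interference on which swapping depends. A wavelength-dependent delay also misses the coupling of arrival time to polarization caused by polarization mode dispersion (PMD).

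Gaussian-state calculations retain these effects~\cite{nauth,cameron,jeon}, but they give probabilities of chosen detection patterns rather than long streams. Sampling a whole record is a form of Gaussian boson sampling~\cite{hamilton}, for which general exact algorithms take time exponential in the photon number~\cite{quesada}. Faster algorithms use banded or local circuits~\cite{qi,ohgraph}, loss-induced percolation at constant depth~\cite{ohdepth}, or noise strong enough to make a phase-space description nonnegative~\cite{rrc}. Recent samplers cover any fixed loss rate in Haar-random interferometers, approximately and in polynomial time~\cite{lim,angrisani}. These algorithms work on a finite list of modes. A fiber link with 100~GHz filters has about $10^{11}$ modes per detector per second, and its correlations have no finite range.

In this work, we obtain the exact Gaussian statistics at event-driven cost. We make three contributions. First, we prove that the detection record is a gas of repelling clusters with nonnegative weights, even when the correlations are complex and of unlimited range. Second, we derive an online sampler that is exact and runs in expected linear time. To our knowledge, it is the first with both properties for continuous-time squeezed light. Third, we give a sufficient condition in terms of count rates and correlation times, and we recover the polarization statistics of~\cite{amlou} as a limit. All results are analytical, and no simulations are reported.

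Section~\ref{sec:background} recalls Gaussian photodetection, and Section~\ref{sec:model} describes the components and the fiber. Section~\ref{sec:sampler} presents the sampler and its proof. Section~\ref{sec:validation} examines the operating regime and two physical limits. Sections~\ref{sec:discussion} and~\ref{sec:conclusion} give limitations and conclusions.

\section{Background}
\label{sec:background}

\subsection{Gaussian light}
A click is a point $x=(t,j)$ of $\cX=I\times\{1,\dots,D\}$, where $j$ labels a detector and $I$ is a time interval, possibly $\mathbb R$. Integrals over $x$ include the sum over $j$. A detector that receives several orthogonal modes has one label for each, and their clicks are merged afterwards. We observe $\Omega=[0,T]\times\{1,\dots,D\}\subset\cX$.

The detected field $b(x)$, with all losses included, is in a zero-mean Gaussian state with
\[
N(x,y)=\langle b^\dagger(y)b(x)\rangle,\qquad M(x,y)=\langle b(x)b(y)\rangle .
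\]
On $L^2(\cX)^2$ define
\begin{equation}
K=\begin{pmatrix}N&M\\ \bar M&\bar N\end{pmatrix},\quad
A=K(1+K)^{-1}=\begin{pmatrix}C&B\\ \bar B&\bar C\end{pmatrix}.
\label{eq:A}
\end{equation}
Here $C$ is Hermitian and $B$ is symmetric. We assume that $K$ is bounded and that all kernels are continuous in time.

The Gram matrices of $(b,b^\dagger)$ give $K+\operatorname{diag}(1,0)\succeq0$ and $K+\operatorname{diag}(0,1)\succeq0$. Averaging gives $1+K\succeq\frac12$, so $A$ exists. The second inequality gives $\Sigma=N-M(1+\bar N)^{-1}\bar M\succeq0$, and block inversion gives $C=1-(1+\Sigma)^{-1}$. Hence
\begin{equation}
0\preceq C\preceq N.
\label{eq:psd}
\end{equation}
By continuity, this also holds for the kernel matrices on any finite set of points.

\subsection{Photodetection and cycle weights}
Each label also receives independent Poisson background counts at rate $d\ge0$. Any excess over a common rate can be superposed at the end.

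For a finite set $X$, take commuting variables $z_x,\bar z_x$ with $z_x^2=\bar z_x^2=0$, and put
\begin{multline}
F_X=\exp\Big(d\sum_x z_x\bar z_x+\sum_{x,y}C(x,y)z_x\bar z_y\\
+\tfrac12\sum_{x,y}\big[B(x,y)z_xz_y+\bar B(x,y)\bar z_x\bar z_y\big]\Big).
\label{eq:F}
\end{multline}
Let $w(X)$ be its \emph{top coefficient}, that of $\prod_xz_x\bar z_x$. This is the hafnian weight of Gaussian boson sampling~\cite{hamilton}, with background included.

Each pairing of the variables splits $X$ into undirected cycles. Thus $w(X)$ is a sum, over such \emph{cycle covers}, of products of cycle weights. The weight is $C(x,x)+d$ for one point, $|B(x,y)|^2+|C(x,y)|^2$ for two points, and
\[
\tr[A(x_1,x_2)\cdots A(x_n,x_1)]
\]
for $n\ge3$ points, where $\tr$ is the $2\times2$ trace. Cycles with $n\ge3$ can have negative weight. We write $\Tr(\chi A)^n$ for the integral of this trace against $\prod_i\chi(x_i)dx_i$.

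By photodetection theory~\cite{glauber,kk} and Wick's theorem, the factorial moment densities of the optical clicks are the same cycle sums, with $K$ in place of $A$ and $d=0$. The law of the record in $\Omega$ is therefore determined by
\begin{equation}
\log\mathbb E\prod_x(1-\chi(x))=-d\!\int\!\chi+\sum_{n\ge1}\frac{(-1)^n}{2n}\Tr(\chi K)^n
\label{eq:pgf}
\end{equation}
for $0\le\chi\le1$ supported in $\Omega$, provided the series converges absolutely.

\section{Optical Components and Fiber Channel Model}
\label{sec:model}
The sampler accepts general time-dependent kernels, including those of pulsed sources. For continuous-wave pumping the kernels are explicit functions of the detuning $\omega$ from each carrier.

\subsection{SPDC Bell-state source}
A two-mode squeezer with gain $r(\omega)$ has occupation $\sinh^2r$ in each beam. Its pair amplitude between signal detuning $\omega$ and idler detuning $-\omega$ has modulus $\sinh r\cosh r$. Two squeezers of opposite sign, on $(H_s,V_i)$ and $(V_s,H_i)$, form a $|\Psi^-\rangle$ source with all multi-pair terms included.

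\subsection{Passive components and fiber sections}
An element with transfer matrix $S(\omega)$ acts by
\begin{align*}
N(\omega)&\mapsto S(\omega)N(\omega)S(\omega)^\dagger+N_{\rm R}(\omega),\\
M(\omega)&\mapsto S(\omega)M(\omega)S(-\omega)^{\mathsf T}.
\end{align*}
Wave plates, beam splitters, and filters have $N_{\rm R}=0$. A fiber section of length $L$ has
\[
S(\omega)=e^{-\alpha L/2}e^{i\beta(\omega)L}J(\omega),
\]
where $\alpha$ is the attenuation, $\beta$ is the propagation constant, and $J$ is the Jones matrix~\cite{amlou,banner}. Keeping the full functions $\beta$ and $J$ retains all orders of chromatic dispersion and PMD. A nonunitary $J$ describes polarization-dependent loss.

Raman light~\cite{burenkov} enters as the thermal term $N_{\rm R}\succeq0$ and passes through all later elements. It may instead be treated as Poisson background, as in~\cite{amlou}.

\subsection{Interface}
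The network supplies the $2D\times2D$ matrix
\[
K(\omega)=\begin{pmatrix}N(\omega)&M(\omega)\\ \bar M(-\omega)&\bar N(-\omega)\end{pmatrix}.
\]
For $I=\mathbb R$, the kernel $A$ is the Fourier transform of $K(\omega)[1+K(\omega)]^{-1}$, a function of $t-t'$ that does not depend on $T$. Jitter, dead time, and afterpulsing can be applied to the sampled record.

\section{Exact Event-Driven Sampler}
\label{sec:sampler}

\subsection{Overview and Main Result}
The sampler needs two kinds of bounds. The first is a locally integrable rate $\rho>0$ and a symmetric envelope $g$ with
\begin{gather*}
C(x,x)+d\le\rho(x),\\
|B(x,y)|+|C(x,y)|\le g(x,y)\sqrt{\rho(x)\rho(y)}.
\end{gather*}
We write $\mu(dx)=\rho(x)dx$.

For the second, partition $\cX$ into bounded \emph{cells}, such as time slots. Cells serve only for bookkeeping, and time tags are never rounded. Let $a_{uv}$ be the supremum of $|B|+|C|$ between cells $u$ and $v$. Choose symmetric numbers $p_{uv}\in[0,1]$ with $p_{uu}=1$ and $\Delta=\sup_u\sum_vp_{uv}<\infty$. Write $p(x,y)=p_{uv}$ for $x\in u$, $y\in v$, and set $k=g+g^2+2p$. The hypotheses are
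\begin{gather}
\kappa:=\sup_x\int k(x,y)\,\mu(dy)\le\frac1{10},
\label{eq:H1}\\
\sum_{v:\,p_{uv}<1}\frac{a_{uv}}{p_{uv}^2}\le\frac d3\quad\text{for every cell }u,
\label{eq:H2}
\end{gather}
with $0/0=0$.

Condition~\eqref{eq:H1} says that few clicks fall within the correlation range of a given click. Condition~\eqref{eq:H2} holds for $p_{uv}=\min\{1,(3\Delta a_{uv}/d)^{1/3}\}$ off the diagonal, whenever the row sums are at most $\Delta$. Power-law tails with a summable cube root are therefore admissible. For finite-range kernels, $d=0$ is allowed.

We charge unit cost for a real arithmetic operation, a dictionary lookup, an evaluation of $A$, and an evaluation of, integral of, or draw from the chosen envelopes. We charge $O(n\Delta)$ on average for selecting cells $v$ independently with probabilities $\min\{1,np_{uv}\}$. The envelope operations are elementary for the choices in Section~\ref{sec:regime}.

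\begin{theorem}
\label{thm:main}
Under \eqref{eq:H1} and \eqref{eq:H2}, the algorithm of Section~\ref{sec:loop} halts almost surely, and its output has exactly the law of the detection record in $\Omega$. Its expected cost is $O(1+\Delta\,\mu(\Omega))$, with an absolute constant. When its clock reaches $t$, all clicks before $t$ have been generated.
\end{theorem}

The proof first identifies $w$ as the density to be sampled. It then removes the negative weights and samples the resulting gas.

\subsection{Detection Density}
Delete an edge with the smallest $g$ from a cycle, leaving a path. We claim that
\begin{equation}
|\text{cycle weight}|\le\prod_{x}\rho(x)\prod_{e\in\text{path}}(g_e+g_e^2).
\label{eq:cycle}
\end{equation}
This is immediate for one or two points. For $n\ge3$, the maximum-row-sum norm bounds the trace by $2g_{\min}\prod\rho\prod_{\rm path}g_e$. Moreover, $2g_{\min}\le\sum_{\rm path}g_e\le\prod_{\rm path}(1+g_e)$.

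\begin{lemma}
\label{lem:limit}
For bounded $\Lambda$ with $\Omega\subset\Lambda\subset\cX$, give the finite sets $X\subset\Lambda$ density proportional to $w(X)$. As $\Lambda\uparrow\cX$, the generating functional of $X\cap\Omega$ converges to that in~\eqref{eq:pgf}.
\end{lemma}
\begin{IEEEproof}
Let $A_\Lambda$ be $A$ restricted to $\Lambda$. The exponential formula for cycle covers gives the log generating functional
\[
-d\!\int\!\chi+\sum_{n\ge1}\frac{\Tr((1-\chi)A_\Lambda)^n-\Tr A_\Lambda^n}{2n}.
\]
Expand each factor $1-\chi$. In a term with $m\ge1$ factors $\chi$, sum over the lengths of the runs between them. The result is $\frac{(-1)^m}{2m}\Tr(\chi K_\Lambda)^m$, where $K_\Lambda=\sum_{l\ge1}A_\Lambda^l$.

By \eqref{eq:cycle}, an $n$-fold trace with a specified point in $\Omega$ has absolute integral at most $2n\mu(\Omega)\kappa^{n-1}$. The expansion has at most $2^n$ terms at order $n$, so it converges absolutely and uniformly in $\Lambda$. Schur's test with weight $\sqrt\rho$ gives $\|A\|\le\kappa$, so $\sum_lA^l=K$. Dominated convergence completes the proof and also shows that~\eqref{eq:pgf} converges absolutely.
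\end{IEEEproof}

\subsection{Clusters with Nonnegative Weights}
Fix $X$, and let $n_u$ be its number of points in cell $u$. Each occupied cell $u$ sends an \emph{arrow} to each other cell $v$, independently, with probability
\[
q_{uv}=\min\{1,n_up_{uv}\}.
\]
A pair $e=\{u,v\}$ of occupied cells carries no arrow with probability $\theta_e=(1-q_{uv})(1-q_{vu})$. For finite sets $\gamma,\gamma'$, let $f(\gamma,\gamma')$ be zero if they share a cell. Otherwise let it be the product of $\theta_{\{u,v\}}$ over the cells $u$ of $\gamma$ and $v$ of $\gamma'$.

Factor $F_X=F_{\rm in}\prod_eE_e$. Here $F_{\rm in}$ is the exponential of the terms of~\eqref{eq:F} within single cells, and $E_e$ is the exponential of the terms between the two cells of $e$. For a graph $G$ on the occupied cells, put
\[
F_G=F_{\rm in}\prod_{e\in G}(E_e-\theta_e)\prod_{e\notin G}\theta_e .
\]
Then $F_X=\sum_GF_G$. Let $W(X)$ be the top coefficient of the sum over \emph{connected} $G$. Grouping all graphs by their components gives
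\begin{equation}
w(X)=\sum_{\{\gamma_1,\dots,\gamma_m\}}\ \prod_iW(\gamma_i)\prod_{i<j}f(\gamma_i,\gamma_j),
\label{eq:gas}
\end{equation}
where the sum is over partitions of $X$. We call the parts \emph{clusters}.

This splitting follows Fortuin and Kasteleyn~\cite{fk}, and subtracting a decoupled part recalls Nummelin's construction~\cite{nummelin}. Here, however, $E_e-\theta_e$ has complex coefficients. The next lemma, which is the central step, shows that the weights are nevertheless nonnegative.

\begin{lemma}
\label{lem:positive}
Under \eqref{eq:H2}, $W(X)\ge0$ for every nonempty finite $X$.
\end{lemma}
\begin{IEEEproof}
Write $z^Y=\prod_{x\in Y}z_x$. Call $F=\sum F_{YY'}z^Y\bar z^{Y'}$ \emph{positive} if the matrix $(F_{YY'})$ is positive semidefinite. Equivalently, $F=\sum_lP_l\bar P_l$ for polynomials $P_l$ in $z$. Write $F\succeq F'$ if $F-F'$ is positive. Sums and products of positive elements are positive, and their top coefficients are nonnegative. The element $e^{Q+\bar Q}$ is positive for any polynomial $Q(z)$. If $H\succeq0$, then $\exp(z^{\mathsf T}H\bar z)\succeq1$.

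\emph{Step 1: one pair of cells.} Call $e=\{u,v\}$ \emph{weak} if $\theta_e>0$, so that $n_up_{uv}<1$ and $n_vp_{uv}<1$. Reserve for it the amount $\varepsilon_e=2a_{uv}/p_{uv}^2$ of background, and set
\[
\Gamma_e=\exp\Big(\varepsilon_e\sum_{x\in X\cap(u\cup v)}z_x\bar z_x\Big).
\]
We claim that
\begin{equation}
\Gamma_e(E_e-\theta_e)\succeq0.
\label{eq:edge}
\end{equation}
If $a_{uv}=0$, then $E_e=1$ and the claim holds. Otherwise let $\xi_B$ and $\xi_C$ be the sums of $|B(x,y)|/\varepsilon_e$ and $|C(x,y)|/\varepsilon_e$ over the points $x\in u$, $y\in v$ of $X$. Then
\begin{equation}
2(\xi_B+\xi_C)\le n_un_vp_{uv}^2\le\max(n_u,n_v)p_{uv}\le1-\theta_e.
\label{eq:xi}
\end{equation}

Write $E_e=\exp(z^{\mathsf T}H_e\bar z+Q+\bar Q)$. The Hermitian matrix $H_e$ holds the entries of $C$ between $u$ and $v$, and $Q=\sum_{x\in u,y\in v}B(x,y)z_xz_y$. The absolute row sums $r_x$ of $H_e$ satisfy $r_x\le\varepsilon_e\xi_C$ and $\sum_xr_x=2\varepsilon_e\xi_C$. Since $H_e+\operatorname{diag}(r)\succeq0$,
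\begin{align*}
\Gamma_e\exp(z^{\mathsf T}H_e\bar z)&\succeq\sum_Y\prod_{x\in Y}(\varepsilon_e-r_x)\,z^Y\bar z^Y\\
&\succeq(1-2\xi_C)\Gamma_e ,
\end{align*}
where $Y$ runs over subsets of $X\cap(u\cup v)$.

Next, declare the monomials $\varepsilon_e^{|Y|/2}z^Y$ orthonormal. In this basis $\Gamma_e$ has the identity matrix. Multiplication by $z_xz_y$ has norm $1/\varepsilon_e$, so multiplication by $Q$ is an operator $\mathsf Q$ of norm at most $\xi_B$. The element $\Gamma_ee^{Q+\bar Q}$ has matrix $e^{\mathsf Q}(e^{\mathsf Q})^\dagger$, whose least eigenvalue is $\|e^{-\mathsf Q}\|^{-2}\ge e^{-2\xi_B}$. Combining the two bounds with \eqref{eq:xi} gives
\[
\Gamma_eE_e\succeq(1-2\xi_C)e^{-2\xi_B}\Gamma_e\succeq\theta_e\Gamma_e ,
\]
which is~\eqref{eq:edge}.

\emph{Step 2: the remaining factors.} Let
\[
F_0=F_{\rm in}\prod_{e\text{ not weak}}E_e\prod_{e\text{ weak}}\Gamma_e^{-1}.
\]
It has the form $\exp(z^{\mathsf T}H_0\bar z)e^{Q_0+\bar Q_0}$, with
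\[
H_0=C|_X+d\,1-\sum_{e\text{ weak}}(H_e+\varepsilon_e1_e),
\]
where $1_e$ projects onto the points in the cells of $e$. By~\eqref{eq:xi}, $H_e\preceq\frac12\varepsilon_e1_e$. By~\eqref{eq:H2}, $\frac32\sum_e\varepsilon_e1_e\preceq d\,1$. Hence $H_0\succeq C|_X\succeq0$ by~\eqref{eq:psd}, and $F_0$ is positive.

\emph{Step 3: all graphs.} If $G$ omits a pair that is not weak, then $F_G=0$. Otherwise
\[
F_G=F_0\prod_{\text{weak }e\in G}\Gamma_e(E_e-\theta_e)\prod_{\text{weak }e\notin G}\theta_e\Gamma_e
\]
is a product of positive elements.
\end{IEEEproof}

We next prove an upper bound of tree-graph type~\cite{penrose}. Define
\[
U(\gamma)=\prod_{x\in\gamma}\rho(x)\sum_{\text{trees on }\gamma}\ \prod_{\{x,y\}\in\text{tree}}k(x,y).
\]

\begin{lemma}
\label{lem:tree}
$W(\gamma)\le U(\gamma)$. Both can be computed in $O(n^33^n)$ operations, where $n=|\gamma|$.
\end{lemma}
\begin{IEEEproof}
Write $E_e-\theta_e=(1-\theta_e)+(E_e-1)$ and expand. This expresses $W(\gamma)$ as a sum over cycle covers. Each cover contributes its weight times the probability that its edges and the arrows together connect all occupied cells.

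Fix a cover, and group the points that are connected through cycles and shared cells. By the union bound, the probability is at most $\sum\prod_e(1-\theta_e)$, summed over the sets of cell pairs that join the groups into a tree. Also
\[
1-\theta_{\{u,v\}}\le(n_u+n_v)p_{uv}\le\sum_{x\in u,\,y\in v}2p(x,y),
\]
so each cell pair may be replaced by a choice of point pair with weight $2p$.

Open every cycle into a path as in~\eqref{eq:cycle}, breaking ties by a fixed rule. Within each group, join the paths into a tree by same-cell edges, again by a fixed rule. These edges have weight $1\le2p$. The result is a spanning tree of $\gamma$ whose edges are of two types, with weights $g+g^2$ and $2p$. The typed tree determines the cover, by closing its paths, and it determines the chosen point pairs. Summing over typed trees gives $W\le U$.

The matrix-tree theorem computes $U$. Dynamic programming over subsets and path endpoints computes the total cycle weight on every subset. Summing over the cycle through one fixed point then gives every $w(Y)$. Finally, \eqref{eq:gas} gives
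\[
w(Y)=\sum_{y_0\in Y'\subset Y}W(Y')f(Y',Y\setminus Y')w(Y\setminus Y')
\]
for any $y_0\in Y$, which determines $W(Y)$ recursively. There are at most $3^n$ pairs $(Y',Y)$.
\end{IEEEproof}

\subsection{Cluster Proposals}
Densities of $n$-point sets refer to $d\gamma=dx_1\cdots dx_n/n!$. Fix one point $x_1$ and integrate the others leaf by leaf. Cayley's formula and $n^n/n!\le e^{n-1}$ give
\begin{equation}
\int\frac{U(\gamma)}{\rho(x_1)}\frac{dx_2\cdots dx_n}{(n-1)!}\le\frac{n^{n-2}\kappa^{n-1}}{(n-1)!}\le\frac{(e\kappa)^{n-1}}n.
\label{eq:rooted}
\end{equation}

We propose clusters by branching and rejection, as is done for other polymer models in~\cite{bcp,ssa}. Put $\zeta=9/8$. Starting from a root, give each point $y$ a Poisson set of children with intensity $\zeta k(y,\cdot)\mu$. Their mean number is $m(y)\le\zeta\kappa<1$, so the tree is finite. Define
\[
V(\gamma)=U(\gamma)\prod_{y\in\gamma}\zeta e^{-m(y)}.
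\]
Then $V\ge U$, because $e^{\zeta\kappa}\le\zeta$. If the roots are Poisson with intensity $\zeta\psi\mu$, the resulting point sets are Poisson with intensity
\[
V(\gamma)\psi(\gamma)\,d\gamma,\qquad\psi(\gamma):=\sum_{x\in\gamma}\psi(x).
\]
By \eqref{eq:rooted}, a tree has $n$ points with probability at most $(e\zeta\kappa)^{n-1}\le0.31^{n-1}$. Since $3\times0.31<1$, growing a tree and evaluating $W$ and $V$ has bounded expected cost.

\subsection{Acceptance Test}
For now, work in a bounded $\Lambda$. For a function $h$ from clusters to $[0,1]$, define
\[
Z(h)=\sum_{m\ge0}\frac1{m!}\int\prod_{i=1}^mh(\gamma_i)W(\gamma_i)d\gamma_i\prod_{i<j}f(\gamma_i,\gamma_j).
\]
It is finite by~\eqref{eq:rooted}. By \eqref{eq:gas} and Lemma~\ref{lem:positive}, the terms of $Z(1)$ define a probability law on sets of clusters, whose union has density proportional to $w$.

Let $\varphi$ also take values in $[0,1]$, and put $h_s=h(1-s+s\varphi)$. Differentiating $\log Z(h_s)$ gives
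\begin{multline}
\log\frac{Z(h\varphi)}{Z(h)}=-\int_0^1\!ds\int d\gamma\,W(\gamma)h(\gamma)\\
\times(1-\varphi(\gamma))\frac{Z(h_sf(\gamma,\cdot))}{Z(h_s)}.
\label{eq:recursion}
\end{multline}
This is a variant of the Michelen--Perkins recursion~\cite{mp}. Perfect sampling of repulsive gases by local exploration appears in~\cite{ffg,agpp}. We give the version we need in full.

Given $\psi\ge0$ with $1-\varphi(\gamma)\le\psi(\gamma)$, the routine $\textsc{Test}(h,\varphi,\psi)$ proceeds as follows.
\begin{enumerate}
\item Grow trees from Poisson roots of intensity $\zeta\psi\mu$. Keep each $\gamma$ with probability $Wh(1-\varphi)/(V\psi)$, evaluated at $\gamma$.
\item For each kept $\gamma$, draw $s$ uniformly from $[0,1]$ and call $\textsc{Test}\big(h_s,f(\gamma,\cdot),2\sum_{x\in\gamma}p(x,\cdot)\big)$ with fresh randomness.
\item Return true if and only if every such call returns false.
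\end{enumerate}
The inner calls are admissible because $1-f(\gamma,\gamma')\le\sum_{x\in\gamma,y\in\gamma'}2p(x,y)$.

\begin{lemma}
\label{lem:test}
If $\int\psi\,d\mu<\infty$, the routine halts almost surely and returns true with probability $Z(h\varphi)/Z(h)$.
\end{lemma}
\begin{IEEEproof}
The kept sets have intensity at most $U\psi$, and a kept set of size $n$ creates a call with $\int\psi\,d\mu\le\kappa n$. By~\eqref{eq:rooted}, the expected total of $\int\psi\,d\mu$ therefore shrinks at each level by a factor at most $\kappa/(1-e\kappa)<1/2$. The expected number of calls is finite.

Now replace the calls at depth $L$ by independent coins with the claimed probabilities. Poisson thinning and~\eqref{eq:recursion} show, by induction towards the root, that the modified routine has the claimed probability. The two routines agree unless depth $L$ is reached. That event has probability tending to zero as $L\to\infty$.
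\end{IEEEproof}

\subsection{Event Loop}
\label{sec:loop}
The loop keeps two tables: the cells \emph{occupied} by accepted clusters, and the cells \emph{hit} by their arrows. Let $h^t(\gamma')$ be zero if $\gamma'$ meets a cell in either table, or has a point in $\Omega$ at time at most $t$. Otherwise let $h^t(\gamma')$ be the probability that the arrows of $\gamma'$ miss all occupied cells. A coin with this probability is obtained by drawing those arrows, so its cost does not grow with the length of the record.

Generate Poisson roots of intensity $\zeta\mu$ on $\Omega$ in time order. For a root at time $t$:
\begin{enumerate}
\item Grow its tree $\gamma$. Discard $\gamma$ if it has an earlier point in $\Omega$. Otherwise keep it with probability $W(\gamma)/V(\gamma)$.
\item Draw the arrows of $\gamma$, and let $R$ be the set of cells they hit outside $\gamma$. Discard $\gamma$ if it meets a cell in either table, or if $R$ contains an occupied cell.
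\item Let $\varphi(\gamma')$ be zero if $\gamma'$ meets $R$ or a cell of $\gamma$. Otherwise let it be the probability that the arrows of $\gamma'$ miss the cells of $\gamma$. Put $\psi=1_R+\sum_{x\in\gamma}p(x,\cdot)$.
\item If $\textsc{Test}(h^t,\varphi,\psi)$ returns true, accept $\gamma$, update both tables, and output $\gamma\cap\Omega$.
\end{enumerate}
The call in step 4 is admissible because $q_{vu}\le n_vp_{vu}$.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
\emph{Law in a bounded region.} First discard every proposal that is not contained in $\Lambda$. Give each cluster its random set $R$ as a mark. Call two marked clusters compatible if they share no cell and neither mark contains a cell of the other cluster. Distinct arrows are independent, so averaging the compatibility condition over the marks gives $\prod_{i<j}f(\gamma_i,\gamma_j)$. The marked gas therefore projects onto the gas defined by $Z(1)$.

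Order the clusters that meet $\Omega$ by their first time in $\Omega$. Given the marked clusters up to time $t$, the remaining clusters have partition function $Z(h^t)$. With the tables held fixed, the probability of no new cluster in $(t,t']$ is $Z(h^{t'})/Z(h^t)$. The next marked cluster, if it starts at $t'$ and is compatible with the past, has density
\[
W(\gamma)\Pr(R\mid\gamma)\,Z(h^{t'}\varphi)/Z(h^t).
\]
Dividing, its conditional arrival rate is
\[
W(\gamma)\Pr(R\mid\gamma)\,Z(h^{t'}\varphi)/Z(h^{t'}).
\]
Steps 1 and 2 produce the first two factors and the compatibility condition. By Lemma~\ref{lem:test}, step 4 produces the last factor. The output is therefore $X\cap\Omega$, where $X$ has density proportional to $w$ on $\Lambda$.

\emph{Cost.} The following bounds hold with or without the restriction to $\Lambda$. Suppose a call descends from clusters of sizes $n_0,\dots,n_L$. Define its \emph{load} as
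\[
\Big(\int\psi\,d\mu\Big)\prod_{i=0}^L(1+n_i).
\]
A proposal of size $n$ within this call costs $O(n^33^n+n\Delta+n\sum_in_i)$ on average. The expected work of the call, excluding its subcalls, is thus $O(\Delta)$ times its load. By~\eqref{eq:rooted}, the expected total load of its direct subcalls is at most its own load times
\[
\kappa\sum_{n\ge1}(1+n)(e\kappa)^{n-1}<\frac12 .
\]

In step 3, averaging over $R$ gives
\[
\mathbb E\int\psi\,d\mu\le2\sum_{x\in\gamma}\int p(x,y)\mu(dy)\le\kappa|\gamma|.
\]
The same series then bounds the expected total load of the first-level calls by $\mu(\Omega)/2$. The main loop processes $\zeta\mu(\Omega)$ roots on average, each at expected cost $O(\Delta)$. Summing the geometric series gives the stated bound.

\emph{Removing the restriction.} The unrestricted run generates finitely many points almost surely. With the same randomness, it coincides with the restricted run once $\Lambda$ contains those points. Its output law is therefore the limit of the restricted laws, which is the physical law by Lemma~\ref{lem:limit}. Finally, a cluster accepted at time $t$ has no earlier point in $\Omega$, so the algorithm is online.
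\end{IEEEproof}

\section{Validation}
\label{sec:validation}
We check analytically that the hypotheses cover a realistic range of parameters, and we compare the result with independent-pair simulation.

\subsection{Operating Regime}
\label{sec:regime}
Suppose the singles rates satisfy $N(x,x)\le\sigma$ and, after fixed delays are removed,
\begin{equation}
|N(x,y)|+|M(x,y)|\le a_0e^{-|t-t'|/\tau_0}.
\label{eq:envelope}
\end{equation}
Then $a_0^2\tau_0$ bounds the true coincidence rate of each detector pair. Shifting the Fourier contour gives a bound of this form whenever $K(\omega)$ is analytic in a strip and decays there integrably and uniformly. An example is an analytic source spectrum followed by Gaussian filters, quadratic chromatic dispersion, and any number of birefringent sections with retardance linear in $\omega$.

\begin{corollary}
Let $d>0$ and $\epsilon=2Da_0\tau_0<1$. Put $a=a_0/\sqrt{1-\epsilon}$, $\tau=\tau_0/\sqrt{1-\epsilon}$, and
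\[
\rho=\sigma+d+25Da^2\tau,\qquad\ell=\tau\ln(32+192a/d).
\]
If $D\rho\ell\le1/200$, the record can be sampled exactly at expected cost $O(1+D\rho T)$.
\end{corollary}
\begin{IEEEproof}
Bound $A=K-K^2+\cdots$ term by term with~\eqref{eq:envelope}, using the maximum-row-sum norm on the $2\times2$ blocks. The resulting sum of convolutions has Fourier transform
\[
\frac{2a_0\tau_0}{1-\epsilon+\omega^2\tau_0^2}=\frac{2a\tau}{1+\omega^2\tau^2}.
\]
We may therefore take $g=(a/\rho)e^{-|t-t'|/\tau}$. Also $C(x,x)\le\sigma$ by~\eqref{eq:psd}.

Use time slots of length $\ell$, each containing all labels, as cells. Set $p_{uv}=1$ for $|u-v|\le1$, and $p_{uv}=4^{-m}$ for $|u-v|=m+1\ge2$. Then $\Delta=11/3$. Since $16e^{-\ell/\tau}\le1/2$, the left side of~\eqref{eq:H2} is at most
\[
2a\sum_{m\ge1}(16e^{-\ell/\tau})^m\le64ae^{-\ell/\tau}\le d/3 .
\]
From $25(Da\tau)^2\ln32\le D\rho\ell$ we get $Da\tau<0.008$. Hence
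\begin{align*}
\kappa&\le2Da\tau+Da^2\tau/\rho+\tfrac{22}3D\rho\ell\\
&<0.016+0.040+0.037<\tfrac1{10},
\end{align*}
and Theorem~\ref{thm:main} applies.
\end{IEEEproof}

For example, take $D=4$, $\sigma=10^5\,\mathrm s^{-1}$, $d=100\,\mathrm s^{-1}$, $a_0=10^6\,\mathrm s^{-1}$, and $\tau_0=0.5$~ns. These values allow up to 500 true coincidences per second per detector pair. The formulas give $\rho\approx1.5\times10^5\,\mathrm s^{-1}$, $\ell\approx7.3$~ns, and $D\rho\ell\approx0.0044$, so the condition holds. The main loop uses about $6.8\times10^5$ roots per simulated second, for up to about $4\times10^5$ clicks. The background is only one thousandth of the singles bound.

\subsection{Physical Effect Validation}

\subsubsection{Polarization Mode Dispersion}
At lowest order in the gain, the density of detected pairs is $|M_{jj'}(t-t')|^2$. Its spectrum is
\[
M(\omega)=c(\omega)J_A(\omega)\Psi J_B(-\omega)^{\mathsf T},
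\]
where $\Psi$ is the coefficient matrix of the Bell state and $c$ collects the scalar factors. By Parseval's identity, the rate integrated over the delay is
\[
\int|c(\omega)|^2\,\big|[J_A(\omega)\Psi J_B(-\omega)^{\mathsf T}]_{jj'}\big|^2\frac{d\omega}{2\pi}.
\]
This is the result of drawing a wavelength and applying the Jones matrices at that wavelength, as in~\cite{amlou}.

The two descriptions differ when the delay is resolved. Take a $|\Psi^-\rangle$ source, $J_B=1$, and
\[
J_A=\operatorname{diag}(e^{i\omega\tau_{\rm D}/2},e^{-i\omega\tau_{\rm D}/2}).
\]
The $HV$ and $VH$ coincidence peaks are then separated by the differential group delay $\tau_{\rm D}$. A delay that depends only on wavelength gives identical histograms for the two outcomes.

\subsubsection{Multi-Pair Interference}
Take two identical, independent continuous-wave sources with equal-time pair amplitude $c_0\ne0$. Mix their signals on a balanced splitter with outputs 1 and 2, and send their idlers to detectors 3 and 4. At equal times,
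\[
M_{13}=M_{23}=M_{14}=-M_{24}=c_0/\sqrt2 ,
\]
and all other correlations between distinct detectors vanish. Only one four-cycle survives, so the fourth factorial cumulant density is
\[
2\operatorname{Re}(M_{13}\bar M_{32}M_{24}\bar M_{41})=-|c_0|^4/2 .
\]
It cancels the independent-pair term $|c_0|^4/2$, which is the Hong--Ou--Mandel effect~\cite{hom}.

Now consider any simulator that launches emission events at Poisson times and processes them independently. Its factorial cumulants are integrals of the factorial moments of single events, so they are nonnegative. No such simulator is exact for this circuit, whatever number of pairs it allows per event. Theorem~\ref{thm:main} reproduces the negative cumulant using only nonnegative probabilities.

\section{Discussion}
\label{sec:discussion}
The theorem covers zero-mean Gaussian light with optical settings fixed in advance, although the settings may vary in time. Random fiber configurations and pump phases can be drawn first, provided each draw satisfies the hypotheses. Quantum memories, single-photon emitters, and optical feed-forward are not covered.

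Condition~\eqref{eq:H1} is sufficient, and its constant is not optimized. It is local, so it does not restrict the duration or the total number of detectors as such. It can fail for bright links with long uncompensated dispersion. The result does not address the dense interferometers treated approximately in~\cite{lim,angrisani}. For kernels of unlimited range, our proof needs $d>0$, and the case $d=0$ remains open.

Exactness refers to real arithmetic with access to the kernel $A$. For continuous-wave sources, $A$ is one Fourier integral. For general pulsed sources, it requires solving a linear integral equation. That computation is not included in the operation count. An implementation, a finite-precision analysis, and a comparison with measured time tags remain to be done.

\section{Conclusion}
\label{sec:conclusion}
We have shown that dilute detection records of SPDC fiber networks can be sampled exactly, in continuous time and at linear expected cost. Background counts make a nonnegative cluster representation possible, and an event loop samples it without truncation. Discrete-event simulation can therefore include multi-pair interference and time-resolved dispersion with a proved guarantee on the entire record.

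\end{document}
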